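\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}

\newcommand\matR{{\mathbb{R}}}
\newcommand\matZ{{\mathbb{Z}}}
\newcommand\calK{{\mathcal K}}
\newcommand\calM{{\mathcal M}}
\newcommand\calT{{\mathcal T}}

\begin{document}

\title{Homotopic flows on $3$-manifolds\\ can be exponentially many moves apart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nowhere-zero vector field on a closed oriented $3$-manifold is encoded by a
branched spine, and homotopy of fields is generated by the sliding moves on spines.
We prove that this calculus is exponentially slow on every closed oriented
$3$-manifold. For instance, there are spines of the Hopf flow on $S^3$, viewed up to
homotopy, that have at most $n$ vertices and cannot be turned into a given one by
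fewer than $\lambda^n$ moves, with $\lambda>1$. The same holds for every flow with
torsion Euler class and for every flow on a hyperbolic manifold, and it remains true
after adding finitely many local moves to the calculus. The proof turns a sequence of
moves into a cobordism of links, whose genus we bound from below. We also obtain
null-homotopic simplicial maps $S^3\to S^2$ all of whose simplicial null-homotopies
are exponentially large.
\end{abstract}

\noindent
Once a class of topological objects has been presented by finite data and local moves,
one wants to know how many moves it takes to connect two descriptions of the same
object. For diagrams of a fixed link, Lackenby~\cite{Lack1,Lack2} has shown that
polynomially many Reidemeister moves suffice, and Hass and Nowik~\cite{HN} have
shown that quadratically many may be needed. For triangulations of $S^3$ and Pachner
moves an explicit upper bound was given by Mijatovi\'c~\cite{Mij}. We are not aware of
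a superpolynomial lower bound for any of the usual calculi on a fixed $3$-manifold.

In this paper we establish an exponential one for the calculus of \emph{flows}, that
is, of nowhere-zero vector fields up to homotopy. This calculus comes from the
flow-spines of Ishii~\cite{Ishii}. It was set up for closed manifolds by Benedetti and
Petronio~\cite{BP}, it was extended to generic flows by Petronio~\cite{Pet}, and it
underlies several constructions of quantum invariants, see~\cite{MST}. Our main
result, Theorem~\ref{main:thm}, says that on every closed oriented $3$-manifold a spine
with $n$ vertices may need $\lambda^n$ moves to reach a fixed spine of the same flow.
No restriction is placed on the intermediate spines, and no finite supply of
additional local moves helps. Theorem~\ref{simplicial:thm} gives a counterpart in
quantitative homotopy theory, for simplicial maps from $S^3$ to the boundary of a
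tetrahedron. It should be compared with the polynomial bounds of Chambers, Manin and
Weinberger~\cite{CMW}, where the geometry of the domain is fixed, and with the
exponential examples of~\cite{FFWZ}, where the target varies.

Benedetti and Petronio~\cite{BP} computed the Euler class of a flow by a cochain on
its spine. We refine this cochain to a link, and we show that a move changes the link
by a cobordism of polynomial complexity. We then build small spines of a given flow
for which the link contains exponentially complicated torus links. Their contributions
to the Hopf invariant cancel, but their contributions to the four-ball genus do not.

The device of stacking copies of an Anosov map of the torus, so as to hide
exponentially linked curves in a small triangulation, is taken from
Guth~\cite[Appendix~1]{Guth}; a related phenomenon was found by Hass, Snoeyink and
Thurston~\cite{HST}. The genus bounds we use are due to Ozsv\'ath and
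Szab\'o~\cite{OS} and to Hedden and Raoux~\cite{HR}, and in the hyperbolic case they
are the quasimorphism estimates familiar from the work of Bavard~\cite{Bavard}.
Cobordisms between torus links were studied by Baader~\cite{Baader}.

\section{Flow-spines, local moves, and Euler links}

In this section we recall the calculus, we attach links to a spine, and we control how
they change along a sequence of moves. Throughout the paper $M$ is a closed, connected,
oriented $3$-manifold, homeomorphisms of $M$ preserve the orientation, and links are
oriented and possibly empty. We pass freely between the PL and the smooth category.

\subsection{Flow-spines}\label{spines:subsec}

A compact polyhedron is \emph{simple} if it is locally a plane, or three half-planes
with a common boundary line, or the cone over the $1$-skeleton of a tetrahedron. It is
stratified into \emph{regions}, \emph{edges} and \emph{vertices}, the last two forming
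the \emph{singular set}. It is \emph{branched} if its regions are oriented and no edge
receives the same orientation three times. A branched polyhedron $P$ can be smoothed so
that along each edge two sheets, an upper and a lower one, merge into a third. It then
has an oriented tangent plane bundle $TP$.

Suppose that $P\subset M$ is branched and that $M\setminus P$ is an open ball. A regular
neighbourhood of $P$ carries a standard vector field positively transverse to $P$. This
field is tangent to the boundary sphere along the curves that run between the merging
sheets. We call $P$ a \emph{flow-spine} if there is just one such curve, the
\emph{concave circle}. The field then extends to $M$ as a constant field on the
remaining ball, and we say that $P$ \emph{represents} the resulting flow. Flow-spines
are the stream-spines of~\cite{Pet} that encode closed manifolds. We need two facts
from that paper:
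\begin{itemize}
\item Every flow is represented by a flow-spine. Two flow-spines represent the same
flow, up to homotopy and homeomorphism, if and only if they are related by the
$0\leftrightarrow2$ and $2\leftrightarrow3$ \emph{sliding
moves}~\cite[Theorem~3.1]{Pet}.
\item Let $\Delta$ be a \emph{normal section} of a flow $v$, namely a generic disc
transverse to $v$ that meets every forward and every backward half-orbit. Then the
complement of a thin ball around $\Delta$ is a regular neighbourhood of a flow-spine
that is transverse to $v$ and represents it. The construction is local, and the
vertices correspond to the orbit segments that have both ends on $\partial\Delta$ and
miss the interior of $\Delta$~\cite[Sections~1 and~3.2]{Pet}.
\end{itemize}

We write $|P|$ for the number of vertices of a flow-spine $P$. Its singular set is an
image of the concave circle, so it is connected, and it has at most $2|P|+1$ edges.
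Cutting $M$ along $P$ we get a closed ball, whose boundary sphere $S$ contains two
copies of each region. The regions are therefore planar, and $P$ has a triangulation
with $O(|P|+1)$ triangles. We do not require the regions to be discs; when they are,
and $|P|>0$, we call $P$ \emph{special}.

Following~\cite{BP}, we fix a nowhere-zero \emph{reference section} of $TP$ on the
singular set. Along the edges it points from the two merging sheets into the third, and
near the vertices it follows a fixed model. Let $\varepsilon(R)$ be the algebraic number
of zeros of a generic extension of this section to a region $R$. Any other nowhere-zero
section $w$ on the singular set can be made to agree with the reference one at the
vertices, by rotations of angle at most $\pi$. It then has an integer \emph{winding}
$a(e)$ along each oriented edge $e$, and the algebraic number of zeros of an extension
of $w$ to $R$ is
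\begin{equation}\label{index:eq}
\varepsilon(R)+\delta a(R),
\end{equation}
where $\delta a(R)$ is the signed sum of the values of $a$ along $\partial R$.

\subsection{Local moves}

A \emph{local move} is a pair $Q,Q'$ of branched simple polyhedra with boundary,
properly embedded in a $3$-ball $D$ and equal near $\partial D$, such that:
\begin{itemize}
\item[(\textbf{L1})] Cutting $D$ along $Q$, or along $Q'$, gives balls each of which
meets $\partial D$ in a disc;
\item[(\textbf{L2})] There are nowhere-zero vector fields on $D$, positively transverse
to $Q$ and to $Q'$ respectively, that coincide near $\partial D$.
\end{itemize}
Two flow-spines are related by the move if, up to homeomorphism, they agree outside a
copy of $D$ in $M$ and meet this copy in $Q$ and in $Q'$. The sliding moves are local
moves, and for them both fields in (L2) can be taken to be the vertical one.

We fix from now on a finite set $\calM$ of local moves that contains the sliding
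moves. We say that a quantity is \emph{polynomial in $m$} if it is at most $(m+2)^C$,
with $C$ depending only on $\calM$.

\subsection{Polygonal links}

For links $L,L'\subset M$ we denote by $d(L,L')$ the least number of oriented band
moves, and of births and deaths of split unknots, that turn $L$ into $L'$ up to isotopy.
It is infinite if there is no such sequence. A crossing change can be realized by two
band moves, and the oriented resolution of a crossing by one.

Let $\calK$ be a triangulation of a flow-spine $P$. Lifting it to $S$ and coning from
the centre of the ball, we decompose $M$ into tetrahedra. We denote this decomposition
by $\calT$. A link is \emph{polygonal} if it misses the edges of $\calT$, crosses its
faces transversely, and consists of straight segments each lying in one tetrahedron.
The algebraic intersection numbers of a polygonal link $L$ with the faces form a
$2$-cocycle $z_L$ on $\calT$. We write $L\cdot R$ for the algebraic intersection number
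of $L$ with a region $R$.

\begin{lemma}\label{realize:lem}
Suppose that $\calK$ has at most $m$ triangles, and let $U$ be a subcomplex whose
preimage $S_U\subset S$ is a connected surface. Let $c$ be an integer $2$-cochain on
$\calK$, supported in $U$, with values bounded by $m$ in modulus. Then $c$ is the
restriction of $z_L$ for a polygonal link $L$ that lies in the cone over the interior
of $S_U$ and has a number of segments polynomial in $m$.
\end{lemma}

\begin{proof}
The cochain $c$ prescribes a flux into each tetrahedron over $S_U$ through its base.
These fluxes add up to zero, since each triangle of $U$ is the base of two tetrahedra,
lying on opposite sides. We can therefore balance them by integer fluxes through the
lateral faces dual to a spanning tree of the dual graph of $S_U$. The new fluxes are at
most $2m^2$ in modulus. Mark on each face as many generic points as the modulus of its
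flux, and in each tetrahedron join the incoming points to the outgoing ones by
segments. These are disjoint by genericity.
\end{proof}

\begin{lemma}\label{distance:lem}
Suppose that $\calK$ has at most $m$ triangles, and let $L,L'$ be polygonal links with
at most $m$ segments. Suppose that $L\cdot R-L'\cdot R=\delta a(R)$ for every region
$R$, where the $a(e)$ are integers with $|a(e)|\leqslant m$. Then $d(L,L')$ is
polynomial in $m$.
\end{lemma}

\begin{proof}
We first write $z=z_L-z_{L'}$ as the coboundary of an integer $1$-cochain $b$ on $\calT$
with polynomially bounded values. Start by putting the value $a(e)$ on one $1$-simplex
of each edge $e$ of $P$. Then $z-\delta b$ has sum zero on each region, so using a
spanning tree of the dual graph of each region we can modify $b$ until $z-\delta b$
vanishes on $P$. The values of $z-\delta b$ on the lateral faces now form a $1$-cocycle
on the sphere $S$. We integrate it from a base vertex and, with the appropriate sign,
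we assign the result to the edges of $\calT$ ending at the centre of the ball. This
gives $z=\delta b$, and each of the three steps preserves polynomial bounds.

A small meridian of an edge of $\calT$ is a split unknot with $O(m)$ segments, and its
cocycle is the coboundary of that edge. Adding such meridians to $L'$ as dictated by
$b$, we get a polygonal link $L''$ with $z_{L''}=z_L$. Both its number of segments and
$d(L',L'')$ are polynomial in $m$. We may assume that $L''$ is disjoint from $L$.

Let $L^-$ be a nearby polygonal parallel copy of $L''$ with the opposite orientation.
Since $L^-\cup L''$ bounds thin annuli disjoint from $L$, we can pass from $L$ to
$L\cup L^-\cup L''$ by one birth and one band for each annulus. It remains to remove
$J=L\cup L^-$, which satisfies $z_J=0$.

If $J$ meets a face, it meets it in two points of opposite signs. A band move along the
segment joining them, which generically misses the rest of the link, removes these two
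points and adds a bounded number of segments. After polynomially many such moves, each
component of $J$ lies in the interior of a tetrahedron. In each tetrahedron we now
shrink $J$ by a homothety towards a generic point. Every segment of $J$ sweeps a
triangle, which every segment of $L''$ crosses at most once, so this requires
polynomially many crossing changes. At the end $J$ is split from $L''$, and it has
diagrams with polynomially many crossings. We resolve the crossings and delete the
resulting unknots.
\end{proof}

\subsection{Euler links}

A link in $M$ is an \emph{Euler link of size $m$} for a flow-spine $P$ if it is
isotopic to a link $L$ such that:
\begin{itemize}
\item[(\textbf{E1})] $L$ is polygonal, with at most $m$ segments, for some triangulation
of $P$ with at most $m$ triangles;
\item[(\textbf{E2})] There are integers $a(e)$ with $|a(e)|\leqslant m$ such that
$L\cdot R=\varepsilon(R)+\delta a(R)$ for every region $R$.
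\end{itemize}
Every flow-spine has an Euler link, by Lemma~\ref{realize:lem} with $U=P$. The next two
results say that this link is unique, and invariant under the moves, up to polynomial
errors.

\begin{prop}\label{unique:prop}
If $L$ and $L'$ are Euler links of size $m$ for $P$, then there is a homeomorphism $h$
of $M$ such that $d(L,h(L'))$ is polynomial in $m$.
\end{prop}

\begin{proof}
Let $\calK$ and $\calK'$ be the two triangulations. Subdividing them, we arrange that
they have the same number of vertices on each edge of $P$, which gives a simplicial
identification of the two triangulations of the singular set. Each region, cut open
along its boundary, is a compact planar surface with two triangulations. By F\'ary's
theorem we can draw both in the plane with straight edges, with the same orientation
and the same outer boundary component.

We now use the following result~\cite{BSW}: given two planar polygons with holes, with
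$r$ vertices each and with a correspondence between their boundaries that matches the
outer components and the cyclic orders of the vertices, the correspondence extends to a
homeomorphism that is linear on each of $O(r^2)$ triangles. Doing this in all regions we
get a homeomorphism $h$ of $P$ that preserves each stratum and its orientation.
Overlaying the triangulations, we see that $\calK$ and $h(\calK')$ have a common linear
subdivision with polynomially many triangles.

The map $h$ lifts to $S$, so it extends to $M$ by coning. After a small perturbation,
$L$ and $h(L')$ are polygonal for the common subdivision, with polynomially many
segments, and their intersection numbers with the regions have not changed. We conclude
by (E2) and Lemma~\ref{distance:lem}.
\end{proof}

\begin{prop}\label{move:prop}
Two flow-spines $P$ and $P'$ that differ in a ball $D\subset M$ by a move of $\calM$
have a common Euler link of size polynomial in $|P|$.
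\end{prop}

\begin{proof}
Put $Q=P\cap D$ and $Q'=P'\cap D$. The normal bundles of the two fields in (L2) are
trivial, and their trivializations can be chosen to agree near $\partial D$, because
every map from $S^2$ to $S^1$ is null-homotopic. Hence $TQ$ and $TQ'$ have nowhere-zero
sections that agree near $\partial D$. We choose them once and for all for each move of
$\calM$. We extend them along the singular set outside $D$ by the reference section,
interpolating in a fixed way near $\partial D$. This gives sections $w$ and $w'$ that
agree outside $D$ and have windings bounded in terms of $\calM$.

Let $U$ be the closure of $P\setminus D=P'\setminus D$. Triangulate $P$ and $P'$ with
$O(|P|+1)$ triangles so that $U$ is a common subcomplex. The singular set cuts $U$ into
planar pieces, having $O(|P|+1)$ sides in all. The section $w$ is defined on the
boundary of each piece, and it makes a bounded number of turns relative to each side.
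By the Poincar\'e--Hopf formula, the algebraic number of zeros of an extension of $w$ to
a piece is $O(|P|+1)$. We put this number on one triangle of the piece, thus getting a
cochain $c$ supported in $U$. Since $w$ has no zeros on $Q$, the sum of $c$ over a
region of $P$ is given by~\eqref{index:eq} for the windings of $w$. The same holds for
$P'$ and $w'$.

By (L1) the surface $S_U$ is a sphere minus disjoint discs, so it is connected. It is
the same surface for $P$ and for $P'$, and we can make the same choices in
Lemma~\ref{realize:lem} for both spines. When the two resulting links are pushed
radially into a thin neighbourhood of $U$, they become the same link of $M$. This link
satisfies (E1) and (E2) for both spines.
\end{proof}

We can now state the conclusion of this section.

\begin{thm}\label{cobordism:thm}
Let $L$ and $L'$ be Euler links of size $m$ for flow-spines $P$ and $P'$ of $M$. If $P$
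and $P'$ are related by $N$ moves of $\calM$, then there is a homeomorphism $h$ of $M$
such that $d(L,h(L'))$ is polynomial in $m+N$.
\end{thm}

\begin{proof}
All the spines in the sequence have $O(m+N)$ vertices. Proposition~\ref{move:prop} gives
a common Euler link for each pair of consecutive spines. Together with $L$ and $L'$,
this provides two Euler links for each of the $N+1$ spines, all of size polynomial in
$m+N$. We compare them by Proposition~\ref{unique:prop}, and we use the triangle
inequality and the invariance of $d$ under homeomorphisms.
\end{proof}

\section{Small spines with large Euler links}

In this section we show that a flow-spine with $O(n)$ vertices can have in its Euler
link curves that wind exponentially many times around given tori.

\subsection{Flows from framed links}\label{data:subsec}

Fix a positive framing $F=(F_1,F_2,F_3)$ of $M$, and let $e_1,e_2,e_3$ be the standard
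basis of $\matR^3$. A map $u:M\to S^2$ defines the flow $F\cdot u$ having components $u$
in this framing, and up to homotopy all flows arise in this way. The field $F_1$
projects to a section of the normal bundle of $F\cdot u$. If $\pm e_1$ are regular
values of $u$, this section vanishes transversely along the link
$$E(u)=u^{-1}(e_1)\cup u^{-1}(-e_1).$$
The section is the pull-back of a field on $S^2$ with a source and a sink, both of
index $+1$. Hence the orientation of $E(u)$ as a zero set is its orientation as a
preimage.

Suppose that $u_0:M\to S^2$ has $\pm e_1$ as regular values and is equal to $e_3$ on an
open set $\Omega$. Fix disjoint separating tori $T_1,\ldots,T_k$ in $\Omega$, each
parametrized by $T^2=\matR^2/\matZ^2$, and positive integers $j_1,\ldots,j_k$. Put
$$A=\begin{pmatrix}5&2\\2&1\end{pmatrix},\qquad
\begin{pmatrix}p_n\\q_n\end{pmatrix}=A^n\begin{pmatrix}1\\0\end{pmatrix}.$$
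The matrix $A$ has determinant $1$ and is the identity modulo $2$. For $n\geqslant1$ the
integers $p_n$ and $q_n$ are positive and coprime, and $p_n\geqslant5^n$.

Let $\Lambda_n$ be the link formed by $j_i$ parallel curves of class $(p_n,q_n)$ on each
$T_i$, with the framing given by $T_i$. Let $u_n$ be equal to $u_0$ outside a thin
neighbourhood of $\Lambda_n$, and equal in this neighbourhood to the Pontryagin--Thom
map of $\Lambda_n$ with base point $e_3$. Then:
\begin{itemize}
\item If $\Lambda_n$ is framed null-bordant in $\Omega$, then $u_n$ is homotopic
to $u_0$;
\item The link $E_n=E(u_n)$ is isotopic to the union of $E_0=E(u_0)$ and of $2j_i$
coherently oriented parallel curves of class $(p_n,q_n)$ on each $T_i$.
\end{itemize}
The rest of the section is devoted to the following result, where the constants depend
on the data just fixed.

\begin{prop}\label{small:prop}
For all large $n$ the flow $F\cdot u_n$ is represented by a flow-spine $P_n$ with
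$O(n)$ vertices, for which $E_n$ is an Euler link of size $O(n)$.
\end{prop}

\subsection{Periodic framings}\label{framings:subsec}

Homotope $F$ so that on a collar of each $T_i$ it does not depend on the normal
coordinate $t$. On this collar $F$ is then described by a map
$f:T^2\to{\rm GL}_3^+(\matR)$. Its push-forward under $A\times{\rm id}$ is described by
$$A_*f=(A\oplus1)\cdot(f\circ A^{-1}).$$
The group ${\rm GL}_3^+(\matR)$ is connected and has $\pi_1=\matZ/2$ and $\pi_2=0$, so
the homotopy class of $f$ is determined by an element of $H^1(T^2;\matZ/2)$. Since $A$
is the identity modulo $2$, there is a homotopy $(f_t)_{t\in[0,1]}$ from $f$ to $A_*f$.
We take it stationary near its ends, and we extend it to all $t\in\matR$ by
$f_{t+1}=A_*f_t$.

We now cut $M$ along each $T_i$ and insert $T^2\times[-n-1,n+1]$, which does not change
$M$. We define a framing $F_n$ to be $F$ outside the inserted collars, and to be given
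on $T^2\times\{t\}$ by
$$f_{\min\{n,\;n+1-|t|\}}.$$
Multiplying this subscript by a parameter that decreases from $1$ to $0$, we see that
$F_n$ is homotopic to $F$.

On the model slab $T^2\times[-1,1]$ choose once and for all a Pontryagin--Thom map for
$j_i$ parallel curves of class $(1,0)$ on the middle torus. We take $u_n$ to be the
push-forward of this map under $A^n\times{\rm id}$ on the middle slab $|t|\leqslant1$,
and to be $e_3$ on the two \emph{cylinders} $1\leqslant|t|\leqslant n+1$. The
diffeomorphism $A^n\times{\rm id}$ also carries $f$ to $f_n$. Calling \emph{fixed part}
the complement in $M$ of the $2k$ cylinders, we therefore have:
\begin{itemize}
\item[(\textbf{P1})] Each cylinder, with the framing $F_n$, consists of $n$ consecutive
fundamental domains in the infinite cyclic cover of a closed framed manifold $X$ that
does not depend on $n$, and $u_n=e_3$ on it;
\item[(\textbf{P2})] For each $r$, the union of the fixed part and of the $r$ fundamental
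domains at both ends of every cylinder does not depend on $n>2r$, up to a
diffeomorphism that respects $F_n$, $u_n$ and the projections to the manifolds $X$.
\end{itemize}
Here each $X$ is a copy of the mapping torus of $A$.

We will call a sequence of objects in $M$ \emph{periodic} if, for some $r$, they are
independent of $n$ on the set described in (P2), and on the rest of each cylinder they
are lifted from one object in $X$. To make a periodic choice we make it first in each
$X$, we lift it, and we complete it once and for all near the fixed part, increasing
$r$ by a bounded amount when necessary.

\subsection{Periodic spines}

\begin{proof}[Proof of Proposition~\ref{small:prop}]
The flow $v_n=F_n\cdot u_n$ is periodic and homotopic to $F\cdot u_n$. The first vector
of $F_n$ gives a periodic section $s_n$ of the normal bundle of $v_n$. Its zero set
$E_n$ lies in the fixed part, and by a small perturbation of $s_n$ there we make $E_n$
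nowhere tangent to $v_n$.

We build a periodic normal section by the usual method~\cite{Ishii,BP}, which consists
of joining small transverse discs by thin transverse bands. In each $X$ choose finitely
many disjoint transverse discs whose interiors meet all orbit segments of some fixed
length. Join them by bands into one disc, and add one more band, so as to get a
transverse annulus whose core has degree one over the base circle of $X$. Put its
boundary in general position with respect to the flow. The annulus lifts to an infinite
strip. In the corresponding cylinder we keep a disc cut from this strip, which contains
all of the strip in the cylinder except a part within bounded distance of the two ends.

Near the fixed part we add finitely many small transverse discs, disjoint from $E_n$,
so that all orbit segments of some fixed length are met. In each component of the fixed
part we join these discs and the adjacent ends of strips by bands disjoint from $E_n$,
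following the pattern of a tree. Since each $T_i$ separates $M$, the components of the
fixed part and the cylinders are themselves arranged as the vertices and the edges of a
tree. The resulting surface $\Delta_n$ is therefore a disc. After a perturbation near
the fixed part it is a periodic normal section disjoint from $E_n$.

Let $P_n$ be the flow-spine defined by $\Delta_n$. The orbit segments that miss the
interior of $\Delta_n$ cross a bounded number of fundamental domains, and the
construction of the spine is local. We can thus take $P_n$ to be periodic, transverse to
$v_n$, and in general position with respect to $E_n$. Likewise we can choose periodically
a triangulation of $P_n$, and the identification of the complement of a thin ball around
$\Delta_n$ with a regular neighbourhood of $P_n$. In particular $P_n$ has $O(n)$ vertices
and $O(n)$ triangles.

This regular neighbourhood is the union of the tetrahedra of $\calT$ with their apices
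cut off. It contains $E_n$, and by (P2) the position of $E_n$ in it does not depend
on $n$. So $E_n$ is isotopic to a polygonal link with a bounded number of segments and
with the same intersections with $P_n$. This gives (E1).

Finally, $TP_n$ is the restriction to $P_n$ of the normal bundle of $v_n$. Hence $s_n$
restricts to a section of $TP_n$ that has no zeros on the singular set and has
algebraically $E_n\cdot R$ zeros on each region $R$. By periodicity its winding along
each edge is $O(n)$, so~\eqref{index:eq} gives (E2).
\end{proof}

\section{Exponential lower bounds}

Recall that $\calM$ is any finite set of local moves containing the sliding moves. Our
main result is the following:

\begin{thm}\label{main:thm}
Let $v$ be a flow on a closed oriented $3$-manifold $M$, and let $P_*$ be a flow-spine
representing it. Suppose that the Euler class of the normal bundle of $v$ is torsion, or
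that $M$ is hyperbolic. Then there is $\lambda>1$ such that for all large $n$ the flow
$v$ is represented by a special flow-spine with at most $n$ vertices that cannot be
transformed into $P_*$ by fewer than $\lambda^n$ moves of $\calM$.
\end{thm}

The first hypothesis holds for every flow on a rational homology sphere, and on an
arbitrary $M$ it holds for each vector of a framing.

Fix an Euler link $L_*$ of $P_*$. In the next two subsections we will choose the data of
Section~\ref{data:subsec} so that $F\cdot u_n$ is homotopic to $v$ and
\begin{equation}\label{far:eq}
d(E_n,h(L_*))\geqslant c\,p_n-c'\quad\hbox{for every homeomorphism $h$ of $M$},
\end{equation}
with positive constants $c,c'$ independent of $n$ and $h$. If the spine $P_n$ of
Proposition~\ref{small:prop} is transformed into $P_*$ by $N$ moves, then
Theorem~\ref{cobordism:thm} gives
$$c\,5^n-c'\leqslant\big(O(n)+N\big)^C,$$
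so $N$ grows exponentially with $n$. Since $|P_n|=O(n)$, a linear change of the index
then proves the theorem, except for the word ``special'', which is dealt with in
Section~\ref{special:subsec}. From now on we write $p,q$ for $p_n,q_n$.

\subsection{Torsion Euler class}\label{torsion:subsec}

The invariant $\tau$ of knots in $S^3$~\cite{OS} is additive under connected sum, it
changes sign under mirror image, and its modulus is at most the smooth four-ball genus.
If a knot is the closure of a positive braid with $b$ strands and $x$ crossings,
then~\cite{Liv}
\begin{equation}\label{braid:eq}
2\tau=x-b+1.
\end{equation}
For $M=S^3$ the next statement holds with $\tau_M=\tau$. In general it is a consequence
of the work of Hedden and Raoux.

\begin{prop}\label{tau:prop}
There is a rational-valued invariant $\tau_M$ of rationally null-homologous knots in $M$
that is preserved by the homeomorphisms of $M$ and satisfies
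$$\tau_M(J\#K)=\tau_M(J)+\tau(K),\qquad |\tau_M(J)-\tau_M(J')|\leqslant d(J,J')$$
for all such knots $J,J'$ and all knots $K\subset S^3$.
\end{prop}

\begin{proof}
Let $\mathfrak s$ be a torsion ${\rm Spin}^c$ structure on $M$. The group
$\widehat{HF}(M,\mathfrak s;\matZ/2)$ is finite, and it is non-zero because $HF^\infty$
is~\cite{Lidman}. Each non-zero class $\alpha$ in it defines an invariant
$\tau_\alpha(J)$, which is natural under diffeomorphisms and satisfies
$\tau_\alpha(J\#K)=\tau_\alpha(J)+\tau(K)$, see~\cite[Section~2.2]{HR}. Let $\tau_M(J)$
be the maximum of $\tau_\alpha(J)$ over all such $\mathfrak s$ and $\alpha$.

We apply the relative adjunction inequality~\cite[Theorem~1]{HR} to $M\times[0,1]$. The
cobordism map is an isomorphism, and the Chern class and self-intersection terms vanish.
The inequality thus says that $\tau_M(J)-\tau_M(J')$ is at most the total genus of any
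smooth oriented cobordism between $J$ and $J'$, and we can exchange the two knots. A
sequence of $d(J,J')$ bands, births and deaths gives a cobordism of total genus at most
$d(J,J')$.
\end{proof}

Suppose that $v$ has torsion Euler class. Let $\Omega$ be a ball, and choose $u_0$ so
that $F\cdot u_0$ is homotopic to $v$. Take five unknotted tori lying in disjoint balls
within $\Omega$, with $j_1=\cdots=j_4=1$ and $j_5=2$. Parametrize them so that
$\Lambda_n$ is the split union of four positive torus knots $T(p,q)$ and of the mirror
image of the torus link $T(2p,2q)$.

The total self-linking number of $j$ parallel copies of $T(p,q)$, framed by the torus,
is $j^2pq$. The Hopf invariant of $\Lambda_n$ is therefore $4pq-4pq=0$. So $\Lambda_n$
is framed null-bordant in $\Omega$, and $F\cdot u_n$ is homotopic to $v$.

The link $E_n$ is the split union of $E_0$, of four copies of $T(2p,2q)$, and of the
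mirror image of $T(4p,4q)$. Let $K_1$ and $K_2$ be the closures of the positive braids
$$(\sigma_1\cdots\sigma_{2p-1})^{2q}\,\sigma_1
\qquad\hbox{and}\qquad
(\sigma_1\cdots\sigma_{4p-1})^{4q}\,\sigma_1\sigma_2\sigma_3.$$
They are knots, obtained from $T(2p,2q)$ by one band and from $T(4p,4q)$ by three bands.
By~\eqref{braid:eq},
\begin{equation}\label{tau:eq}
2\tau(K_1)=4pq-2(p+q)+2,\qquad 2\tau(K_2)=16pq-4(p+q)+4.
\end{equation}
Let $K$ be the connected sum of four copies of $K_1$ and of the mirror image of $K_2$.
The quadratic terms cancel and the linear ones do not:
$$\tau(K)=4\tau(K_1)-\tau(K_2)=2-2(p+q).$$

Turn $E_0$ and $L_*$ into knots $J$ and $J_*$ by bands and births, once and for all. They
are rationally null-homologous, because they are dual to the Euler class. Since
$d(E_n,J\#K)$ is bounded independently of $n$, Proposition~\ref{tau:prop} gives
$$d(E_n,h(L_*))\geqslant|\tau_M(J)+\tau(K)-\tau_M(J_*)|-O(1)\geqslant2(p+q)-O(1)$$
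for every $h$. This proves~\eqref{far:eq}.

\subsection{Hyperbolic manifolds}

Suppose that $M$ is hyperbolic and that $v$ is arbitrary. Here no Floer homology is
needed. The group $\pi_1(M)$ has a homogeneous quasimorphism $\psi$ that is not a
homomorphism~\cite{EF}. Thus $\psi$ is a real function that is constant on conjugacy
classes, $\psi(g^r)=r\psi(g)$ for all integers $r$, and
$|\psi(g)+\psi(g')-\psi(gg')|$ is bounded by some constant $B$. Moreover there are
$a,b\in\pi_1(M)$ such that
$$\beta=\psi(a)+\psi(b)-\psi(ab)\neq0.$$
Let $\Psi(L)$ be the sum of the values of $\psi$ on the components of a link $L$. Births
and deaths do not change $\Psi$, and a band changes it by at most $B$. Hence
$$|\Psi(L)-\Psi(L')|\leqslant B\cdot d(L,L').$$

Choose an embedded pair of pants in $M$ whose boundary curves represent $a$, $b$ and
$(ab)^{-1}$, and let $\Omega$ be an open regular neighbourhood of it. Since $\Omega$
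retracts onto a graph, we can choose $u_0$ equal to $e_3$ on $\Omega$ with $F\cdot u_0$
homotopic to $v$. Take in $\Omega$ disjoint solid tori around the three boundary curves.
Identify each with the standard solid torus in $\matR^3$, so that the framing given by
the pants becomes the zero framing. In each solid torus take two tori, both with $j=1$:
\begin{itemize}
\item A torus parallel to the boundary, carrying the standard $T(p,q)$ that winds $p$
times along the core;
\item A small unknotted torus in a ball, carrying the mirror image of $T(p,q)$.
\end{itemize}

Framed links in the standard solid torus are classified up to framed bordism by their
homology class and their total self-linking number. Our pair of curves has class $p$
and self-linking number $pq-pq=0$, so it is bordant to $p$ parallel zero-framed
longitudes. The resulting $3p$ longitudes bound $p$ parallel copies of the pants.
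Therefore $\Lambda_n$ is framed null-bordant in $\Omega$, and $F\cdot u_n$ is homotopic
to $v$.

On the other hand $\Psi(E_n)=\Psi(E_0)+2p\beta$. By Mostow rigidity the outer
automorphism group of $\pi_1(M)$ is finite, so $\Psi(h(L_*))$ takes finitely many values
as $h$ varies. This proves~\eqref{far:eq}.

\subsection{Special spines}\label{special:subsec}

Only finitely many flow-spines have no vertices, so the bound just proved implies that
$|P_n|>0$ for large $n$. The next lemma then completes the proof of
Theorem~\ref{main:thm}.

\begin{lemma}
A flow-spine $P$ with $|P|>0$ becomes special after $O(|P|)$ sliding moves.
\end{lemma}

\begin{proof}
Along each of its sides a region is the upper sheet, the lower sheet, or the sheet into
which these merge. A sliding $0\to2$ move can be performed along any arc properly
embedded in the region, unless the region is upper at both ends of the arc or lower at
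both ends, see~\cite{BP} or~\cite[Section~2.5]{MST}.

Let $R$ be a region that is not a disc. If $R$ were upper along all its sides, its lower
copy in $S$ would be a component of the complement of the concave circle, hence a disc.
For the same reason $R$ is not lower along all its sides. So there is an arc that joins
two different boundary components of $R$ and along which a sliding $0\to2$ move can be
performed. The move cuts $R$ along the arc, creates one disc region, and does not change
the topology of the other regions. The regions of $P$ have $O(|P|)$ boundary components
in all, so after $O(|P|)$ such moves they are all discs.
\end{proof}

\subsection{Simplicial null-homotopies}

The same construction gives a statement in which no spines appear. We view $S^2$ as the
boundary of a tetrahedron.

\begin{thm}\label{simplicial:thm}
There are triangulations $\Sigma_n$ of $S^3$ with $O(n)$ tetrahedra and null-homotopic
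simplicial maps $g_n:\Sigma_n\to S^2$ such that:
\begin{itemize}
\item $\Sigma_n$ is the boundary of a triangulated $4$-ball with $O(n)$ simplices;
\item Every triangulated $4$-ball with boundary $\Sigma_n$ to which $g_n$ extends
simplicially has at least $c\,5^n$ simplices, where $c>0$ is a constant.
\end{itemize}
\end{thm}

\begin{proof}
Take $M=S^3$, a constant $u_0$, and the five tori of Section~\ref{torsion:subsec}.
Decompose $S^3$ as in Section~\ref{framings:subsec}. Triangulate the cylinders by
lifting a triangulation of $X$ in which the fibre is a subcomplex, and extend this
triangulation to the fixed part independently of $n$. On the model slabs choose it so
that the Pontryagin--Thom maps are realized by simplicial maps, sending the boundary to
a fixed vertex, with the prescribed framed curves as the preimage of the barycentre $y$
of a triangle of $S^2$. Send everything else to that vertex. This defines $\Sigma_n$ and
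$g_n$. The framed link $g_n^{-1}(y)$ is $\Lambda_n$, so $g_n$ is null-homotopic.

To pass from $\Sigma_{n-1}$ to $\Sigma_n$ one replaces each of the five middle slabs by a
middle slab flanked by two fundamental domains. Up to the diffeomorphism
$A^{n-1}\times{\rm id}$, this replaces one fixed triangulation of a thickened torus by
another with the same boundary. We realize the replacement by a fixed triangulation of
the product cobordism relative to the boundary, having its two ends as full
subcomplexes. Stacking $5n$ such cobordisms on the cone over $\Sigma_0$ proves the first
assertion.

Suppose that $g_n$ extends simplicially to a triangulated $4$-ball with $t$ simplices.
The preimage of the open triangle containing $y$ is the product of this triangle and
the preimage of $y$. So the preimage of $y$ is a locally flat oriented surface bounded
by $\Lambda_n$. It meets each $4$-simplex in a triangle, a quadrilateral, or not at all,
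hence its total genus is $O(t)$, and it can be smoothed. Let $K'$ be the connected sum of
four copies of $T(p,q)$ and of the mirror image of $K_1$. It is obtained from
$\Lambda_n$ by five bands, so its four-ball genus is $O(t)$. But~\eqref{braid:eq}
and~\eqref{tau:eq} give
$$2\tau(K')=4(p-1)(q-1)-\big(4pq-2(p+q)+2\big)=2-2(p+q).$$
Therefore $5^n\leqslant p+q-1=O(t)$.
\end{proof}

\begin{rem}
\emph{The triangulations in which our spines live are easy to simplify. Indeed $P_n$ is
a subcomplex of a periodic triangulation of $M$, and two consecutive such
triangulations differ by the replacement of finitely many fixed blocks with others
having the same boundary. By the relative version of Pachner's theorem~\cite{Casali},
they reach a fixed triangulation in $O(n)$ Pachner moves.}
\end{rem}

\begin{rem}
\emph{Condition (L2) does not ask the two fields to be homotopic relative to
$\partial D$. Theorem~\ref{main:thm} therefore still holds if one allows local moves that
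change the flow within a ball and preserve only its ${\rm Spin}^c$ structure. We have not
proved a matching upper bound. We also leave open the case of non-torsion Euler classes
on non-hyperbolic manifolds, and that of generic flows on manifolds with boundary.}
\end{rem}

\end{document}
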